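\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof that sutured monopole and instanton\\ Floer homologies bound the depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ghosh and Li: a taut balanced sutured manifold with vanishing second homology has depth at most $2k$ if its sutured monopole or instanton Floer homology has rank less than $2^{k+1}$. We construct decompositions in two opposite homology classes symmetrically, so that both results share a closure with the original manifold. The adjunction inequality then compares them directly. The topological inequality needed for this comparison is proved here by one cut-and-paste argument. Separately, we derive the grading shifting property of Ghosh and Li from the adjunction inequality.
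\end{abstract}

\section{Introduction}

Gabai \cite{Ga83} showed that a taut balanced sutured manifold $(M,\ga)$ can be cut into a product by finitely many taut decompositions. The least number required is the \emph{depth} $d(M,\ga)$. Decomposing surfaces may be disconnected, and products have depth zero. Building on the work of Ghiggini \cite{Ghi} and Ni \cite{Ni} on fibred knots, Juh\'asz \cite{Ju08,Ju10} bounded the depth by the rank of sutured Heegaard Floer homology when $H_2(M)=0$.

In gauge theory, Kronheimer and Mrowka \cite{KM} defined the groups $SHM$ and $SHI$ and proved that they recognize products among taut homology products. Ghosh and Li obtained the full analogue of Juh\'asz's bound. Fix either theory, and write $r(M,\ga)$, or just $r(M)$, for its rank.

\begin{thm}[Ghosh and Li {\cite[Theorem 1.2]{GL}}]\label{thm:depth}
Let $(M,\ga)$ be a taut balanced sutured manifold with $H_2(M)=0$. If $r(M,\ga)<2^{k+1}$, then $d(M,\ga)\le 2k$.
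\end{thm}

\begin{rem}
The case $k=0$ implies that both theories detect fibred knots. For instantons, Guo \cite{Guo} has removed the hypothesis on $H_2$ from that case by reducing to \cite{KM}. Li \cite{Li20} has obtained related bounds on the depth of foliations.
\end{rem}

The purpose of this paper is to simplify the proof of Theorem \ref{thm:depth}. The main task is to find two taut decompositions whose Floer homologies are independent summands of the original one. In \cite{GL}, the first surface is supplied by a theorem of Gabai and the second is adapted to it. Closing both up requires stabilizations, product handles and auxiliary solid tori, and it destroys the tautness of the first decomposition. That summand is therefore found in a second closure and carried back through an excision cobordism, with an estimate on its grading. The concluding inequality is taken from the proof of \cite[Theorem 6.1]{Ju10}. One could instead transfer Juh\'asz's theorem through an isomorphism of Floer theories (see \cite{Lek} for monopoles, and the announcement \cite{Iso} for instantons), but this adds a much harder theorem to his proof.

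We prove the following statement directly.

\begin{prop}\label{prop:main}
Suppose $(M,\ga)$ is connected, balanced, taut and horizontally prime, with $H_2(M)=0$. Suppose also that every product annulus and every product disk separates $M$. Then, for each non-zero $\al\in H_2(M,\partial M)$, there are surfaces $S_\pm$ without closed components, in the classes $\pm\al$, giving taut decompositions
$(M,\ga)\stackrel{S_\pm}{\leadsto}(M_\pm,\ga_\pm)$ with
$$r(M_+,\ga_+)+r(M_-,\ga_-)\le r(M,\ga).$$
\end{prop}

The simplification comes from three changes.

(1) The boundary curves are chosen before the surfaces. We pick a multicurve $q$ that is easy to close up, however inefficiently it meets $\ga$. We then span both $q+m\ga$ and $-q+m\ga$ by surfaces of maximal Euler characteristic. For large $m$ both decompositions are taut, and one closed manifold is a closure of $M$, $M_+$ and $M_-$ at once. No summand has to be moved between closures.

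(2) One inequality, Lemma \ref{lem:ineq}, gives both the existence of the taut decompositions and the independence of the summands. We prove it in full.

(3) That proof only needs product annuli and disks to separate. This can be arranged by counting Betti numbers, so the theory of reduced sutured manifolds is not needed.

The general strategy is not new. Using two opposite surfaces goes back to \cite{Ghi,Ni}. Comparing their double curve sum with horizontal surfaces is due to Ni and Juh\'asz \cite{Ni,Ju08,Ju10}, with cut-and-paste methods of Gabai \cite{Ga87}, and the final induction is Juh\'asz's. Adding copies of $R(\ga)$ to achieve tautness is a device of Gabai and Scharlemann \cite{Ga83,Sch}. Related uses of the product annuli in a double curve sum appear in \cite{Ag,AZ}. Lemma \ref{lem:closure} adapts the proofs of \cite[Proposition 6.9 and Theorem 6.1]{KM}.

The other principal result of \cite{GL} concerns gradings. We reprove it as well, although Theorem \ref{thm:depth} does not depend on it. The terms are defined in Sections \ref{subsec:floer} and \ref{sec:grading}.

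\begin{thm}[Ghosh and Li \cite{GL}]\label{thm:grading}
Let $(M,\ga)$ be any balanced sutured manifold.

(1) On any closure, the difference of two supporting classes is Poincar\'e dual to a rational $1$-cycle in $M$.

(2) Admissible surfaces in the same class of $H_2(M,\partial M)$ define the same grading, up to an overall shift.
\end{thm}

The proof of (1) in \cite{GL}, which is also over $\Q$, follows first homology through excision cobordisms while adding and removing handles. Ours perturbs a circle-valued function, as in Thurston's treatment of fibred faces \cite{Th}, and applies the adjunction inequality twice. The shift caused by stabilizing a surface was studied by Li \cite{Li19} and Wang \cite{Wang}, also with the help of the adjunction inequality.

\medskip
{\bf Organization.} Section \ref{sec:prelim} lists the results quoted in the proof of Theorem \ref{thm:depth}; none comes from \cite{GL} or \cite{Ju10}. Section \ref{sec:ineq} constructs $S_\pm$, and Section \ref{sec:closure} proves Proposition \ref{prop:main}. Section \ref{sec:depth} deduces Theorem \ref{thm:depth}, and Section \ref{sec:grading} proves Theorem \ref{thm:grading}.

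\section{Preliminaries}\label{sec:prelim}

\subsection{Sutured manifolds and spanning surfaces}

Surfaces are compact and oriented, and $I=[-1,1]$. For a balanced sutured manifold we write
$$\partial M=R_+(\ga)\cup A(\ga)\cup R_-(\ga),\qquad A(\ga)=\ga\times I,\qquad \partial R_\pm(\ga)=\ga\times\{\pm1\}.$$
Being balanced means that $M$ and $R(\ga)=R_+(\ga)\cup R_-(\ga)$ have no closed components and that $\chi(R_+(\ga))=\chi(R_-(\ga))$. We call the $I$-direction \emph{vertical}. Thus $R_+(\ga)$ is the top, $R_-(\ga)$ is the bottom, and both are cooriented upward. The manifold is \emph{taut} if it is irreducible and $R_\pm(\ga)$ are incompressible and norm-minimizing in $H_2(M,A(\ga))$.

A \emph{product annulus} has one boundary circle on each of $R_\pm(\ga)$. A \emph{product disk} meets $A(\ga)$ in two vertical arcs. After decomposing along either, we regard its two copies as part of the new $A(\ga')$.

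The oriented smoothing of two transverse curves or surfaces is written as a sum. For surfaces, both the homology class and the Euler characteristic add. Smoothing a double curve leaves two sheets, together with a thin band from the lower sheet to the upper one whose collapse restores the crossing. We call this band a \emph{seam}.

\begin{defn}
A properly embedded surface \emph{spans} an oriented multicurve $c\subset\partial M$ if it has boundary $c$ and no closed components. Such a surface exists whenever $[c]=0\in H_1(M)$. Let $\chi_M(c)$ be the largest Euler characteristic of a spanning surface, and call the surfaces attaining it \emph{maximal}.
\end{defn}

A maximal surface is incompressible. Indeed, a compression raises $\chi$ by two, and any closed component it splits off has $\chi\le0$ and can be discarded.

\begin{lem}\label{lem:basic}
Suppose $(M,\ga)$ is balanced and irreducible, and $H_2(M)=0$.

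(1) Cutting $M$ along a surface without closed components preserves irreducibility and the vanishing of $H_2$.

(2) $(M,\ga)$ is taut if and only if $\chi(R_\pm(\ga))=\chi_M(\ga)$.

(3) A surface $P$ spanning $l$ parallel copies of $\ga$ in $A(\ga)$ is a disjoint union of surfaces $P_1,\dots,P_l$, each spanning one copy. They cut $M$ into sutured manifolds $M_0,\dots,M_l$, where $M_j$ has bottom $P_j$ and top $P_{j+1}$. Here $P_0=R_-(\ga)$ and $P_{l+1}=R_+(\ga)$.
\end{lem}

\begin{proof}
We work in one component of $M$. Since $H_2(M)=0$, its boundary is connected and $\partial:H_2(M,\partial M)\to H_1(\partial M)$ is injective.

(1) Let $S$ be the surface and $M'$ the result. An interior ball of $M$ contains no component of $S$, so $M'$ is irreducible. Also $H_3(M,M')\cong H_2(S)=0$, so $H_2(M')$ injects into $H_2(M)$.

(2) Either condition makes $R(\ga)$ incompressible. If a suture bounds a disk in $M$, it therefore bounds disks in both $R_\pm(\ga)$. Then $M$ is a ball with one suture, and both conditions hold. Otherwise the surfaces spanning $\ga$ have norm $-\chi$, and they all lie in one class of $H_2(M,A(\ga))$. Any representative of this class can be turned into a spanning surface without increasing its norm: cap off trivial boundary circles, join adjacent opposite ones by annuli, and discard closed components. So the class has norm $-\chi_M(\ga)$.

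(3) We have $\partial[P]=l[\ga]=0$, so $[P]=0$. Hence there is a locally constant function $M\setminus P\to\Z$ that rises by one across $P$. As $\partial M$ is connected, we can normalize it to be $0$ on $R_-(\ga)$ and $l$ on $R_+(\ga)$. Every component of $P$ meets $A(\ga)$, so only the values $0,\dots,l$ occur. Let $M_j$ be the region where the value is $j$.
\end{proof}

We call the $M_j$ \emph{slabs}. When $(M,\ga)$ is taut and $H_2(M)=0$, a \emph{horizontal surface} is a maximal surface spanning $\ga$. By Lemma \ref{lem:basic}, disjoint horizontal surfaces cut $M$ into taut slabs with $H_2=0$. We say that $(M,\ga)$ is \emph{horizontally prime} if every horizontal surface has a product slab on at least one side.

We use two classical theorems.

\begin{itemize}
\item[(T1)] (Haken \cite{Hak}.) In a compact irreducible oriented $3$-manifold, there is a bound on the number of disjoint closed connected incompressible surfaces of positive genus such that no complementary region is a product of a closed surface with $I$.
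\item[(T2)] (Waldhausen \cite[Lemma 3.4]{Wal}.) Disjoint incompressible product annuli in a product sutured manifold can be isotoped to be vertical. In particular, they cut it into products.
\end{itemize}

\subsection{Monopole and instanton Floer homologies}\label{subsec:floer}

Let $T$ be a connected surface of genus at least two with $\partial T$ identified with $\ga$. The \emph{pre-closure} $\widetilde M=M\cup_{A(\ga)}(T\times I)$ has two boundary components $R_\pm$. Gluing them by an orientation-preserving diffeomorphism $h:R_+\to R_-$ gives a \emph{closure} $(Y,R)$, where $R$ is the image of $R_\pm$.

For $\la\in H^2(Y;\Q)$ we define a vector space $V(Y,\la)$. For monopoles, it is the sum of the monopole Floer groups of the spin${}^c$ structures with $c_1=\la$. We take coefficients in $\Z/2$ or $\Q$. The twisted group over the mod $2$ Novikov field, used in \cite{GL}, has the same rank as the group over $\Z/2$; see \cite[Section 2.2]{Siv} and \cite{BS}. For instantons, fix a loop $w$ outside the interior of $M$ with $w\cdot R$ odd. Then $V(Y,\la)\subset I_*(Y)_w$ is the generalized eigenspace on which $\mu(\mathrm{pt})$ has eigenvalue $2$ and $\mu(\sigma)$ has eigenvalue $\la(\sigma)$ for all $\sigma\in H_2(Y)$.

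\begin{rem}
In \cite{KM} the loop is $w_0=\{p\}\times I$, where $p\in T$ and $h(p,1)=(p,-1)$. Our choice is no more general. Since $T$ is connected, $w$ is homologous mod $2$ to $w_0+\eta$ for a loop $\eta\subset R$. Changing $h$ by the isotopy that pushes $p$ around $\eta$ preserves $(Y,R)$ and moves $w_0$ into this class. The spaces $V(Y,\la)$ depend only on the mod $2$ class of $w$.
\end{rem}

A class $\la$ is \emph{supporting} for $(Y,R)$ if $V(Y,\la)\ne0$ and $\la[R]=-\chi(R)$. The following facts are due to Kronheimer and Mrowka \cite{KM}. Sections 2, 4 and 6 of that paper treat monopoles, and Section 7 treats instantons; see also \cite[Section 2]{KMalex}.

\begin{itemize}
\item[(F1)] For every closure, $r(M,\ga)$ is the sum of $\dim V(Y,\la)$ over the supporting classes.
\item[(F2)] (Adjunction.) If $V(Y,\la)\ne0$, then $\la[\Sigma]\le-\chi(\Sigma)$ for every closed surface $\Sigma\subset Y$ without sphere components.
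\item[(F3)] If $(M,\ga)$ is taut, then $r(M,\ga)\ge1$.
\item[(F4)] The rank is multiplicative under disjoint union and is unchanged by decomposition along a horizontal surface \cite[Propositions 6.5 and 6.6]{KM}.
\item[(F5)] The rank does not increase under decomposition along a product disk, or along a product annulus with at least one boundary circle non-zero in $H_1(R(\ga))$.
\end{itemize}

Fact (F5) is a special case of \cite[Proposition 6.9]{KM}, with the annulus oriented so that its other circle is boundary-coherent. Note also that if a supporting class exists, then (F2) forces every connected surface with the same class and genus as $R$ to be incompressible.

\section{Surfaces in opposite classes}\label{sec:ineq}

In this section and the next, $(M,\ga)$ is connected, balanced and taut, $H_2(M)=0$, and $\al\in H_2(M,\partial M)$ is non-zero. Let $q\subset\partial M$ be any oriented multicurve in the class $\partial\al\ne0$ that meets $A(\ga)$ in vertical arcs and has no component inside $R(\ga)$. If there are $2n$ vertical arcs, then each of $q\cap R_\pm(\ga)$ consists of $n\ge1$ arcs.

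For $m\ge1$, let $\pm q+m\ga$ be the smoothing of $\pm q$ with $m$ parallel copies of $\ga$ in $A(\ga)$. After a small tilt, its part in $A(\ga)$ is transverse to the vertical lines and runs everywhere in the direction of $\ga$. Any surface spanning it represents $\pm\al$. Set
$$e_\pm(m)=\chi_M(\pm q+m\ga)-n-m\,\chi(R_+(\ga)).$$

\subsection{An inequality}

\begin{lem}\label{lem:ineq}
We have $e_+(m)+e_-(m)\le0$. The inequality is strict if $(M,\ga)$ is horizontally prime and all its product annuli and product disks separate.
\end{lem}

\begin{proof}
Take maximal surfaces $S_\pm$ spanning $\pm q+m\ga$. They share the $2n$ arcs of $q\cap R(\ga)$. Along these arcs let them lean to opposite sides, so that both are cooriented upward. Elsewhere make them transverse, so that they meet in circles and in arcs ending in the interior of $A(\ga)$. Keeping them fixed near $\partial M$, choose such a pair with the fewest circles of intersection.

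Glue $S_+$ to $S_-$ along the shared arcs, push the resulting ridges off $R(\ga)$, and smooth all double curves. This gives an embedded surface $P$ with
$$\chi(P)=\chi(S_+)+\chi(S_-)-2n.$$
Its boundary lies in $A(\ga)$, runs in the direction of $\ga$, and is homologous there to $2m\ga$. So $\partial P$ consists of $2m$ parallel copies of $\ga$.

\medskip
{\bf Step 1.} \emph{$P$ has no closed component.} The double curves cut $S_\pm$ into \emph{patches}. Call a patch \emph{inner} if it misses $\partial M$, in which case it is bounded by double circles. No inner patch is a disk. For if $D\subset S_-$, say, were one, then $\partial D$ would bound a disk in the incompressible surface $S_+$. Replacing that disk by a push-off of $D$ would reduce the number of circles.

Suppose $C$ is a closed component of $P$. Every patch that is not inner reaches $\partial P$, so $C=U_+\cup U_-$, where $U_\pm\subset S_\pm$ is a union of inner patches. Subtract $C$ from both surfaces:
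$$S_+'=(S_+\setminus U_+)\cup(-U_-),\qquad S_-'=(S_-\setminus U_-)\cup(-U_+).$$
Of the four half-sheets at a double circle, $C$ contains none, all, or one from each surface. In the first two cases $S_+'$ and $S_-'$ still cross there. In the last case they only touch along a corner, and we pull them apart. The last case does occur, because $S_\pm$ have no closed components.

Thus $S'_\pm$ are embedded oriented surfaces with the same boundaries as before, the same total Euler characteristic, and fewer circles of intersection. Their closed components are made of inner patches, so they have $\chi\le0$. Discarding them leaves a pair of spanning surfaces whose total Euler characteristic is no smaller. Both are then maximal, contrary to our choice.

\medskip
{\bf Step 2.} \emph{The inequality.} By Step 1 and Lemma \ref{lem:basic}, we have $P=P_1\sqcup\dots\sqcup P_{2m}$ with $\chi(P_j)\le\chi(R_+(\ga))$. Hence
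$$e_+(m)+e_-(m)=\chi(P)-2m\,\chi(R_+(\ga))\le0.$$

{\bf Step 3.} \emph{Strictness.} Suppose that equality holds under the additional hypotheses. Then every $P_j$ is horizontal. Let $j$ be the largest index such that the region below $P_j$ is a product, with $j=0$ if there is none. By primeness, the region above $P_{j+1}$ is a product or empty. So the slab $M_j$ is $M$ with collars of $R_\pm(\ga)$ removed. In particular, all its product annuli and disks separate it, and it carries $H_1(M)$.

Each double curve leaves a seam, and each ridge leaves a seam joining $P$ to $R(\ga)$. Every seam is a product annulus or a product disk in some slab. The class $\al=[S_+]$ is represented by the patches of $S_+$, now lying in $P$, together with the suitably oriented seams. A loop in the interior of $M_j$ misses $P$, and it has zero intersection number with each seam, because the seams in $M_j$ separate. So $\al$ pairs trivially with $H_1(M)$. This gives $\al=0$, a contradiction.
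\end{proof}

\subsection{Taut decompositions}\label{subsec:taut}

Let $S$ span $q+m\ga$, and let $(M',\ga')$ be the decomposition along $S$. The surface $R_\pm(\ga')$ is obtained by cutting $R_\pm(\ga)$ along $n$ arcs and attaching a copy of $S$ along $n$ arcs. The new annuli $A(\ga')$ consist of the pieces of $A(\ga)\setminus\partial S$, which are unions of vertical segments, and one strip beside each arc of $q\cap R(\ga)$. Every piece of $R_\pm(\ga')$ touches these annuli, so $R_\pm(\ga')$ has no closed components. Viewed in $\partial M$, the new suture is $\partial S+\ga$. Thus $(M',\ga')$ is balanced, and up to isotopy
\begin{equation}\label{eq:new}
\ga'=q+(m+1)\ga,\qquad \chi(R_\pm(\ga'))=\chi(S)+\chi(R_+(\ga)).
\end{equation}

\begin{rem}
To match the usual definition of a decomposing surface literally, replace $\ga$ by the graph of a function $\ga\to(-1,1)$ that crosses every component of $\partial S$, and replace $A(\ga)$ by a thin neighborhood of this graph. Then $\partial S$ meets the annuli in essential arcs and has no component in $R(\ga)$. The result of the decomposition is the same.
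\end{rem}

\begin{lem}\label{lem:taut}
For all large $m$, the decomposition along any maximal surface spanning $q+m\ga$ or $-q+m\ga$ is taut.
\end{lem}

\begin{proof}
Take $S$ maximal. By \eqref{eq:new}, a push-off of $R_+(\ga')$ spans $q+(m+1)\ga$ and shows that $e_+(m+1)\ge e_+(m)$. The same holds for $e_-$. By Lemma \ref{lem:ineq}, these two non-decreasing integer sequences have bounded sum, so both are eventually constant. Once $e_+(m+1)=e_+(m)$, we have
$$\chi(R_\pm(\ga'))=\chi_M(q+(m+1)\ga)\ge\chi_{M'}(\ga'),$$
and $(M',\ga')$ is taut by Lemma \ref{lem:basic}. The case of $-q$ is identical.
\end{proof}

\section{A common closure}\label{sec:closure}

We now choose $q$. Pair the $n$ positive points of $q\cap\ga$ with the $n$ negative points in any way. Joining paired points closes the arcs of $q\cap R_\pm(\ga)$ into some number $s_\pm$ of circles. Push a small finger from an arc of $q\cap R_+(\ga)$ across $A(\ga)$, and pair the two new points with each other. This fixes $s_+$ and raises $s_-$ by one. A finger from $R_-(\ga)$ does the reverse. So we may assume that $s_+=s_-$.

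Choose $T$ to contain a union $\delta$ of $n$ disjoint arcs joining the paired points, such that the surface $T_0$ obtained by cutting $T$ along $\delta$ is connected and has genus at least two. The curves
$$C_\pm=(q\cap R_\pm(\ga))\cup(\delta\times\{\pm1\})\subset R_\pm,$$
oriented by $q$, have the same number of components. Their complements are connected, since every piece of $R_\pm(\ga)\setminus q$ touches $T_0$. Hence we can choose $h$ with $h(C_+)=-C_-$, and with $h(p,1)=(p,-1)$ for some interior point $p$ of $T_0$. Let $(Y,R)$ be this closure, and let $w$ be the loop $\{p\}\times I$.

Fix a large even $m$, and let $S_\pm$ be maximal surfaces spanning $\pm q+m\ga$. By Lemma \ref{lem:taut}, they decompose $(M,\ga)$ into taut manifolds $(M_\pm,\ga_\pm)$. Let $Q_\pm\subset T\times I$ be the smoothing of $\pm\delta\times I$ with $m$ level copies of $T$. It agrees with $S_\pm$ along $A(\ga)$. The surface $S_\pm\cup Q_\pm$ has boundary $\pm(C_+\cup C_-)$, so it becomes a closed surface $\bar S_\pm\subset Y$. Since $Q_\pm$ is connected and meets every component of $S_\pm$, the surface $\bar S_\pm$ is connected, and it has positive genus. Put
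$$F_\pm=\bar S_\pm+R.$$

\begin{lem}\label{lem:closure}
The pair $(Y,F_\pm)$ is a closure of $(M_\pm,\ga_\pm)$. The loop $w$ misses $M_\pm$, and $w\cdot F_\pm=m+1$ is odd.
\end{lem}

\begin{proof}
The claims about $w$ are immediate. We treat $F_+$, the other case being the same. First cut $Y$ along $R\cup\bar S_+$. The part of the result lying in $M$ is $M_+$.

Consider the part lying in $T\times I$. The $m$ level surfaces and $\delta\times I$ cut $T\times I$ into $m+1$ layers, each a copy of $T_0\times I$. The smoothing joins each layer to the next along seams, passing from one side of $\delta$ to the other. So this part is a product $T_1\times I$, where $T_1$ is a chain of $m+1$ copies of $T_0$, each glued to the next along $\delta$. One copy of $\delta$ is left free at each end of the chain. Over the rest of $\partial T_1$, the product is attached to $M_+$ along the pieces of $A(\ga)\setminus\partial S_+$.

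By the description of $A(\ga_+)$ in Section \ref{subsec:taut}, the sutures of $M_+\cup(T_1\times I)$ consist of the two free copies of $\delta$ and the arcs beside $q\cap R(\ga)$. They are thus parallel copies of $C_+$ and $C_-$. Smoothing $R\cup\bar S_+$ to $F_+$ joins these two families along seams. This amounts to gluing in $B\times I$, where $B$ consists of one annulus for each circle of $R\cap\bar S_+$. Therefore $Y$ cut along $F_+$ is
$$M_+\cup_{A(\ga_+)}(T'\times I),\qquad T'=T_1\cup B.$$
Every circle of $C_\pm$ runs along $\delta$, so every annulus of $B$ is attached to $T_1$. Hence $T'$ is connected and has genus at least two, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We first record two identities:
\begin{equation}\label{eq:sum}
\chi(\bar S_\pm)=e_\pm(m)+m\,\chi(R),\qquad [\bar S_+]+[\bar S_-]=2m[R].
\end{equation}
The first holds because $\chi(Q_\pm)=n+m\chi(T)$, and $Q_\pm$ is glued to $S_\pm$ along $2n$ arcs and some circles. For the second, note that $H_2(M)=0$, so $H_2(\widetilde M)$ injects into $H_2(\widetilde M,M)\cong H_2(T,\partial T)$. A class in $H_2(\widetilde M)$ is therefore determined by its intersection number with $\{p\}\times I$. For the cycle $(S_+\cup Q_+)+(S_-\cup Q_-)$, this number is $2m$.

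Suppose $\la$ is supporting for $(Y,F_\pm)$. Then
$$\la[\bar S_\pm]+\la[R]=-\chi(\bar S_\pm)-\chi(R).$$
By (F2), this forces $\la[\bar S_\pm]=-\chi(\bar S_\pm)$ and $\la[R]=-\chi(R)$. In particular, $\la$ is supporting for $(Y,R)$. If $\la$ were supporting for both $(Y,F_+)$ and $(Y,F_-)$, then \eqref{eq:sum} would give $e_+(m)+e_-(m)=0$, contrary to Lemma \ref{lem:ineq}.

So the supporting classes of $(Y,F_+)$ and of $(Y,F_-)$ form disjoint subsets of those of $(Y,R)$. The proposition now follows from (F1) and Lemma \ref{lem:closure}.
\end{proof}

\section{Bounding the depth}\label{sec:depth}

In this section $(M,\ga)$ is balanced and taut, and $H_2(M)=0$. We saw in the proof of Lemma \ref{lem:basic} that, if such a manifold is connected and is not a product, then none of its sutures bounds a disk.

\begin{lem}\label{lem:core}
Suppose $(M,\ga)$ is connected, horizontally prime and not a product. Then a single taut decomposition turns it into the disjoint union of a product and a sutured manifold $(G,\ga_G)$ that satisfies the hypotheses of Proposition \ref{prop:main}, is not a product, and has $r(G)\le r(M)$.
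\end{lem}

\begin{proof}
Cut along non-separating product annuli for as long as possible. This stops, because the annuli are disjoint in $M$ and have connected complement, so there are at most $b_1(M)$ of them. Next cut along non-separating product disks for as long as possible; each cut lowers $b_1$. Call the result $(G,\ga_G)$. All its product disks separate. So do all its product annuli, since a non-separating one would already have been available at the end of the first stage.

By Lemma \ref{lem:basic}, each manifold in this process is irreducible and has $H_2=0$. No annulus that we cut has both boundary circles null-homologous in the top and bottom, for it would then extend to a closed non-separating surface. So $r(G)\le r(M)$ by (F5).

A collar of $A(\ga)$ and neighborhoods of all the annuli and disks together form a product $E\times I$, and
$$M=G\cup_{A(\ga_G)}(E\times I).$$
The surface $E$ is built from annuli by adding bands, so it has no disk components. Decomposing once, along $A(\ga_G)$, gives $G\sqcup(E\times I)$. Since $M$ is not a product, neither is $G$.

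Let $H$ span $\ga_G$ in $G$, and put $\widehat H=H\cup(E\times\{0\})$. A closed component of $\widehat H$ would meet some vertical arc of $E\times I$ exactly once. This is impossible, as $\partial M$ is connected and $H_2(M)=0$. So $\widehat H$ spans $\ga$, and
$$\chi(H)+\chi(E)\le\chi(R_\pm(\ga))=\chi(R_\pm(\ga_G))+\chi(E).$$
Hence $G$ is taut by Lemma \ref{lem:basic}, and the annuli $A(\ga_G)$ are incompressible on both sides. Finally, if $H$ is horizontal, then so is $\widehat H$, and one side of $\widehat H$ is a product. By (T2), the corresponding side of $H$ is a product. Thus $G$ is horizontally prime.
\end{proof}

\begin{cor}\label{cor:half}
Under the hypotheses of Lemma \ref{lem:core}, two taut decompositions turn $(M,\ga)$ into the disjoint union of a product and a balanced sutured manifold $G'$ with $H_2(G')=0$ and $1\le r(G')\le\frac12 r(M)$.
\end{cor}

\begin{proof}
A taut sutured ball is a product, so $\partial G$ is not a sphere and $H_2(G,\partial G)\ne0$. Apply Proposition \ref{prop:main} to $G$, and let $G'$ be the result of smaller rank. Lemma \ref{lem:basic} and (F3) give the remaining claims.
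\end{proof}

\begin{lem}\label{lem:two}
If $(M,\ga)$ is not a product, then $r(M)\ge2$.
\end{lem}

\begin{proof}
By (F3) and (F4), we may assume that $M$ is connected. Then $A(\ga)$ is incompressible, so a pre-closure $\widetilde M$ is irreducible. Consider families, possibly empty, of disjoint horizontal surfaces in $M$ with no product slab. Adding level copies of $T$ turns such a family into closed surfaces in $\widetilde M$ with the class and genus of $R$. These are incompressible by (F2) and (F3), and no complementary region is a product, by (T2). So (T1) provides a largest family.

The slabs of a largest family are horizontally prime. Let $K$ be a non-product component of one of them. A horizontal surface in $K$ extends to the slab by parallel copies of the tops of the other components, so $K$ is horizontally prime too. Now $r(M)\ge r(K)\ge2$ by (F3), (F4) and Corollary \ref{cor:half}.
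\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
We use induction on $k$. The case $k=0$ is Lemma \ref{lem:two}. Let $k\ge1$. The components of $M$ have rank at most $r(M)$ and can be decomposed simultaneously. So we may assume that $M$ is connected and not a product.

{\bf Case 1.} $(M,\ga)$ is not horizontally prime. Then one horizontal decomposition gives two slabs, neither of which is a product. Their ranks are at least two by Lemma \ref{lem:two}, and they multiply to $r(M)$ by (F4). So both ranks are less than $2^k$, and $d(M,\ga)\le1+2(k-1)$.

{\bf Case 2.} $(M,\ga)$ is horizontally prime. Then Corollary \ref{cor:half} gives $r(G')<2^k$, and $d(M,\ga)\le2+2(k-1)=2k$.
\end{proof}

\section{The grading shifting property}\label{sec:grading}

Now let $(M,\ga)$ be any balanced sutured manifold.

\subsection{Supporting classes outside $M$}

Given a closure, thicken $R$ so that $Y=\widetilde M\cup(R\times[0,1])$. The open manifold $N=Y\setminus M$ carries the vertical vector field $v$. Let $\epsilon\in H^2(N)$ be the Euler class of the plane field $v^\perp$.

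\begin{lem}\label{lem:euler}
Every supporting class $\la$ satisfies $\la(b)=-\epsilon(b)$ for all $b\in H_2(N)$.
\end{lem}

\begin{proof}
First, $\epsilon$ vanishes on spheres. As $R$ is incompressible, a suture bounds a disk in $R_+(\ga)$ exactly when it bounds one in $R_-(\ga)$. It then lies on a sphere component of $\partial M$. Cap off $N$ along each such sphere with $D^2\times I$, over which $v$ extends. Up to homotopy, the result is $R\times[0,1]$ with a product $\widehat T\times I$ attached along two $\pi_1$-injective subsurfaces. This space is aspherical, which proves the claim.

Choose a smooth $\rho:T\to[0,\frac14]$ vanishing exactly on $\partial T$. Define $\theta=0$ on $M$ and $\theta(x,t)=t\rho(x)$ on $T\times I$. On each segment $\{x\}\times[0,1]$ of $R\times[0,1]$, let $\theta$ increase linearly from $\theta(x)$ to $1+\theta(h(x))$. After smoothing on $N$, this gives a map $\theta:Y\to\R/\Z$ that is dual to $R$, vanishes on $M$, and satisfies $d\theta(v)>0$ on $N$.

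Represent $b$ by a smooth map $f:Y\to\R/\Z$ that vanishes outside a compact subset of $N$. For large $m$, both $m\theta+f$ and $m\theta-f$ have positive derivative along $v$. So
$$\Sigma_\pm=(m\theta\pm f)^{-1}(\tfrac12)$$
is a closed surface in $N$, positively transverse to $v$, in the class $m[R]\pm b\in H_2(N)\cong H^1(Y,M)$. On each component, $\epsilon$ evaluates to the Euler characteristic. Hence no component is a sphere, and (F2) gives
$$(\la+\epsilon)(m[R]\pm b)\le0.$$
Since $(\la+\epsilon)[R]=0$, the two signs together give $(\la+\epsilon)(b)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grading}(1)]
By Lemma \ref{lem:euler}, the difference of two supporting classes vanishes in $H^2(N;\Q)$. It therefore comes from $H^2(Y,N;\Q)\cong H_1(M;\Q)$.
\end{proof}

\subsection{Comparing gradings}

A properly embedded surface $S$ transverse to $\ga$ is \emph{admissible} if every component of $\partial S$ meets $\ga$ and $\frac12|S\cap\ga|-\chi(S)$ is even. Its grading is defined as follows. Choose a balanced pairing of $S\cap\ga$ in the sense of \cite{Li19,Kav}; such a pairing has $s_+=s_-$. Choose $T$ of large genus, and choose $\delta$ and $h$ as in Section \ref{sec:closure}, with $q=\partial S$. Then $S\cup(\delta\times I)$ closes up to a surface $\widehat S\subset Y$, and the summand of a supporting class $\la$ is given degree $\frac12\la[\widehat S]$. Under the canonical isomorphisms of \cite{BS}, this grading is independent of the choices \cite{Li19,Kav}; see also \cite[Theorem 2.24]{LY}.

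\begin{proof}[Proof of Theorem \ref{thm:grading}(2)]
Let $S_1$ and $S_2$ be admissible surfaces in the class $\al$. Suppose first that their boundaries are disjoint. Choose the two systems of arcs in $T$ to be disjoint, with connected complement. Then one $h$ closes up both surfaces. The class $[\widehat S_1]-[\widehat S_2]$ vanishes in $H_2(Y,N)\cong H_2(M,\partial M)$, so it comes from $H_2(N)$. By Lemma \ref{lem:euler}, all supporting classes take the same value on it, and the two gradings differ by a constant.

It remains to join $S_1$ to $S_2$ by a chain of admissible surfaces in the class $\al$ in which neighbors have disjoint boundaries. Write $\partial S_i=f_i^{-1}(0)$ for maps $f_i:\partial M\to\R/\Z$ having $0$ as a regular value. These maps are homotopic, so $f_2=f_1+u$ for a real function $u$, which we make positive by adding an integer. Choose generic times $0=t_0<\dots<t_l=1$ with $(t_{j+1}-t_j)u<1$. The multicurves $q_j=(f_1+t_ju)^{-1}(0)$ represent $\partial\al$, and consecutive ones are disjoint.

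Every component of $\partial M$ carries a suture. So there is an isotopy $\phi_s$ of $\partial M$, fixed near the finite set $(q_0\cup q_l)\cap\ga$, such that every component of every $\phi_1(q_j)$ crosses $\ga$. Let $q_0'$ be a close parallel copy of $q_0$. Connect $q_0$ to $\phi_1(q_0)$ by taking $\phi_s(q_0)$ and $\phi_s(q_0')$ alternately at closely spaced times, and do likewise for $q_l$. This gives a chain from $\partial S_1$ to $\partial S_2$ in which neighbors are disjoint and all components cross $\ga$.

Perturb each intermediate multicurve to be transverse to $\ga$, and choose a surface in the class $\al$ bounded by it. If the parity condition fails, correct it by a finger move across $\ga$, small enough to miss the two neighbors. This is the required chain.
\end{proof}

\end{document}
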